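\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\rem}{\medskip\noindent{\it Remark. }}

\title[Wan's pole conjecture]{Wan's pole conjecture for zeta functions of algebraic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Wan's pole conjecture predicts that the rank of a Chow group over a finite
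field can be found by counting effective cycles. Let $X\subseteq \PP^N$ be a
smooth projective variety of dimension $n$ over the field $\F_q$ of
characteristic $p$. Its zeta function of $r$-cycles \cite{wan} is
$$Z_r(X,T)=\sum_z T^{\deg z},$$
where $z$ runs through the effective $r$-cycles on $X$. This series converges
on the open $p$-adic unit disc. Assume that the monoid
$CH_r^+(X)\subseteq CH_r(X)$ of effective classes is finitely generated. Wan
conjectured that $Z_r(X,T)$ has a meromorphic continuation, and that the order
of its pole at $T=1$ is the rank of $CH_r(X)$; see \cite{wan},
\cite[\S 7]{wanpure} and \cite{wanhaessig}. The assertion about the pole
requires only a continuation to the closed unit disc, and in this weak form we
call it Conjecture $O(n,r)$. We determine the pairs $(n,r)$ for which it holds.

The conjecture is trivial for $r=n$, and for $r=0$ it follows from the Weil
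conjectures. The case of divisors goes back to Wan \cite{wan}. Finer results on
divisors were obtained by Wan and Haessig \cite{wanhaessig} for class groups of
rank one, and by Haessig \cite{haessig} in higher rank. These results use that
the effective divisors in a given class form a projective space. Cycles of
intermediate dimension have no such description, and we know of no published
work that decides the conjecture for any variety when $0<r<n-1$.

Let $\nu$ be the smallest power of $p$ that does not divide $12$. Thus $\nu=8$
for $p=2$, $\nu=9$ for $p=3$, and $\nu=p$ otherwise.

\begin{theorem}\label{main}
For every prime $p$, every sufficiently large power $q$ of $p$, and every
$n\geq 3$, there is a smooth, geometrically connected projective variety
$X\subseteq\PP^N$ of dimension $n$ over $\F_q$ with the following properties.
\begin{enumerate}[a)]
\item The monoid $CH_r^+(X)$ is finitely generated for every $r$.
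\item For $0<r<n-1$, the number of effective $r$-cycles of degree $d$ on $X$,
taken modulo $\nu$, is not an eventually periodic function of $d$.
\item For $0<r<n-1$, the series $Z_r(X,T)$ has no meromorphic continuation to
any connected affinoid subset of $\PP^1(\C_p)$ containing $0$ and $1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
In every characteristic, Conjecture $O(n,r)$ holds if and only if
$r\in\{0,n-1,n\}$.
\end{corollary}

For $n=3$, our variety has Picard number two and is the quotient of a product
of three curves by a free action of $S_3$. We cannot count the curves on it.
However, it is a Galois cover of degree $\nu$ of another threefold, ramified
along a single abelian surface $A$. Curves outside $A$ do not contribute to the
logarithmic derivative of $Z_1(X,T)$ modulo $\nu$, and curves on $A$ are
divisors, which can be counted. We arrange that the effective cone of $A$ has
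irrational boundary rays, and this rules out periodicity. The surface $A$ is a
fiber of a family whose monodromy fixes only the multiples of the polarization,
so the irrational rays do not appear in $CH_1(X)$. The examples in higher
dimension are products of the threefold with projective spaces.

The use of group actions to study Chow varieties is due to Horrocks
\cite{horrocks} and Lawson--Yau \cite{lawsonyau}, and Hu \cite{hu} applied it to
point counts. That irrational cones give irrational generating series is
familiar from Euler--Chow series of divisors \cite{cey}, and the series in
Section \ref{secab} is of a type considered by Hecke \cite{hecke}. We compute
the Chow groups of our examples by Soul\'e's Frobenius argument \cite{soule}.

\section{Wan's conjecture}

We write $k=\F_q$. A variety is a smooth, projective, geometrically connected
$k$-scheme. Let $X$ be a projective $k$-scheme with an ample divisor class $H$.
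The degree of an $r$-cycle $z$ is $\deg z=(H^r\cdot z)$. By the theory of Chow
forms there are finitely many effective cycles of each degree, and
\begin{equation}\label{euler}
Z_r(X,T)=\prod_V(1-T^{\deg V})^{-1}\in 1+T\Z[[T]],
\end{equation}
where $V$ runs through the integral closed subschemes of dimension $r$. The
product is $1$ if $r<0$ or $r>\dim X$. Replacing $H$ by $mH$ replaces $T$ by
$T^{m^r}$.

\medskip
\noindent{\bf Conjecture $O(n,r)$:}
{\it Let $X$ be a variety of dimension $n$ over a finite field, with a very
ample class $H$, such that $CH_r^+(X)$ is finitely generated. Then $Z_r(X,T)$
is meromorphic on the closed unit disc of $\C_p$, and its pole at $T=1$ has
order $\operatorname{rank} CH_r(X)$.}
\medskip

We call $f\in\Z[[T]]$ {\it rational modulo $\nu$} if $Qf$ is congruent to a
polynomial modulo $\nu$ for some $Q\in\Z[T]$ with $Q(0)=1$. As $\Z/\nu$ is
finite, this holds exactly when the coefficients of $f$ are eventually periodic
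modulo $\nu$. In particular, $f(T^m)$ is rational modulo $\nu$ if and only if
$f$ is. The property is preserved by products, by $T\frac{d}{dT}$, and by
inverting a series with constant term $1$. For such a series it therefore
passes from $f$ to
$$\dlog f:=Tf'/f.$$

\begin{proposition}\label{periodic}
Let $D\subseteq\PP^1(\C_p)$ be a connected affinoid subset containing $0$ and
$1$. If $f\in\Z[[T]]$ is the Taylor series of a meromorphic function on $D$,
then $f$ is rational modulo $\nu$.
\end{proposition}

\begin{proof}
We use the basic properties of affinoid subsets of the line
\cite[Ch.~2]{fvdp}. After intersecting with the closed unit disc, we can assume
that $D$ is this disc with finitely many open discs removed. The removed discs
do not contain $0$, so each of them lies on one circle $|T|=c$. Hence $D$
contains the circle $|T|=\varrho$ for all $\varrho<1$ close to $1$.

There is a polynomial $P$ of Gauss norm $1$ such that $Pf$ is the Taylor series
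of a holomorphic function $u$ on $D$. By the identity theorem, $u=Pf$ on the
connected affinoid $D\cap\{|T|\leq\varrho\}$, for every $\varrho<1$ in
$|\C_p^\times|$. The function $u$ is a uniform limit of rational functions.
Choose polynomials $P_1,P_2$, with $P_2$ of Gauss norm $1$, such that
$|u-P_1/P_2|\leq|\nu|$ on $D$. Then $|P_2Pf-P_1|\leq|\nu|$ on the above circles.
Letting $\varrho$ tend to $1$, we see that all coefficients of $P_2Pf-P_1$ are
divisible by $\nu$ in $\mathcal O_{\C_p}$.

After multiplying by a unit, one coefficient of $P_2P$ equals $1$. The ring
$\Z/\nu$ is self-injective, so its inclusion into $\mathcal O_{\C_p}/\nu$ has a
linear retraction. Applying it to the coefficients, we get $Q\in(\Z/\nu)[T]$,
non-zero modulo $p$, such that $Qf$ is a polynomial modulo $\nu$. Write
$Q=T^jQ_1-pQ_2$ with $Q_1(0)$ a unit, and $\nu=p^e$. Then $Q$ divides
$(T^jQ_1)^e-(pQ_2)^e=T^{je}Q_1^e$. Thus $Q_1^ef$ is a polynomial modulo $\nu$.
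\end{proof}

We recall the argument in the known cases, since we need the formula for
divisors later.

\begin{proposition}\label{divisors}
Conjecture $O(n,r)$ holds for $r\in\{0,n-1,n\}$. For every variety $X$ of
dimension $n\geq 1$ we have
\begin{equation}\label{modq}
Z_{n-1}(X,T)\equiv\sum_{L\in CH_{n-1}^+(X)}T^{\deg L}\pmod q,
\end{equation}
and the right hand side lies in $\Z[T][(1-T^d)^{-1}:d\geq1]$ if
$CH_{n-1}^+(X)$ is finitely generated.
\end{proposition}

\begin{proof}
The groups $CH_0(X)$ and $CH_n(X)$ have rank one. The Hasse--Weil zeta function
$Z_0$ and the function $Z_n=(1-T^{\deg X})^{-1}$ are rational, with a simple
pole at $1$.

Let $M=CH_{n-1}^+(X)$, let $M_j=\{L\in M: h^0(L)\geq j\}$, and put
$P_j=\sum_{L\in M_j}T^{\deg L}$. A class $L\in M$ contains
$1+q+\dots+q^{h^0(L)-1}$ effective divisors. Hence
$$Z_{n-1}(X,T)=\sum_{j\geq1}q^{j-1}P_j(T),$$
which gives \eqref{modq}.

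Suppose that $M$ has generators of degrees $d_1,\dots,d_s>0$, and let $\rho$ be
the rank of $\Pic X$. Then $P_j$ is the Hilbert series of an ideal in the
graded ring $\Q[M]$, so $P_j\prod_i(1-T^{d_i})\in\Z[T]$. Since $M$ generates
$\Pic X$, this ring has dimension $\rho$, and $(1-T)^\rho P_1$ has a finite
non-zero value $c$ at $T=1$. Each $M_j$ contains a translate of $M$, so
$(1-T)^\rho P_j$ has the same value. Put
$\Delta=\prod_i\frac{1-T^{d_i}}{1-T}$. Then $(1-T)^\rho\Delta P_j\in\Z[T]$ for
all $j$. Therefore $(1-T)^\rho\Delta Z_{n-1}$ converges on the closed unit
disc, and its value at $1$ is $\Delta(1)c/(1-q)\neq0$.
\end{proof}

\section{Two congruences}

\begin{lemma}\label{cover}
Let $\psi:X\to Y$ be a finite morphism of projective $k$-schemes which is a
torsor under a finite group $G$ over an open subset $U\subseteq Y$. Let
$A=X-\psi^{-1}(U)$, and measure degrees on $X$ and $A$ by the pull-back of an
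ample class on $Y$. Then
$$\dlog Z_r(X,T)\equiv\dlog Z_r(A,T)\pmod{|G|}.$$
\end{lemma}

\begin{proof}
By \eqref{euler}, the difference of the two sides is
$$\sum_{V\not\subseteq A}\deg V\cdot\frac{T^{\deg V}}{1-T^{\deg V}}.$$
We collect the terms with a given image $W=\psi(V)$. The fiber of $\psi$ over
the generic point of $W$ is a $G$-torsor. Thus the degrees $[k(V):k(W)]$ are
equal to each other, and their sum is $|G|$. By the projection formula these
$V$ have a common degree $\delta$, and together they contribute
$|G|\deg W\cdot T^\delta/(1-T^\delta)$.
\end{proof}

The next lemma is an instance of the method of \cite{horrocks} and \cite{hu}.

\begin{lemma}\label{product}
Let $X$ be a variety with ample class $H$. Measure degrees on $X\times\PP^m$ by
$H+\xi$, where $\xi$ is the hyperplane class. Then
$$Z_r(X\times\PP^m,T)\equiv
\prod_{i=0}^{\min(m,r)}Z_{r-i}\bigl(X,T^{\binom ri}\bigr)\pmod q.$$
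\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear. Let $U=\mathbb G_a^m$ act
on $\PP^m$ by translations of $\mathbb A^m$. It fixes the hyperplane at
infinity pointwise. The group $U(\bar k)$ acts on the effective $r$-cycles of
degree $d$ on $(X\times\PP^m)_{\bar k}$, and we have to count the Galois
invariant ones.

The stabilizer of a Galois invariant cycle $z$ is the group of points of a
reduced closed $k$-subgroup $U_z\subseteq U$. The Galois invariant cycles in
the orbit of $z$ correspond to the $k$-points of the smooth connected unipotent
group $U/U_z$, so their number is $q^{\dim U/U_z}$. Modulo $q$, we therefore
need to count only the cycles fixed by $U$.

As $U$ is connected, it preserves each geometric component of a fixed cycle.
Hence the fixed cycles over $k$ are the sums $z'+z''\times\PP^m$, where $z'$ is
an effective $r$-cycle on $X\times\PP^{m-1}$ and $z''$ is an effective
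$(r-m)$-cycle on $X$. Since $\deg(z''\times\PP^m)=\binom rm\deg z''$, the
formula follows.
\end{proof}

\section{Abelian surfaces}\label{secab}

\begin{proposition}\label{abelian}
Assume that $\nu$ divides $q$. Let $A$ be an abelian surface over $k$, and
measure degrees by an ample class $\Theta$ with $\Theta^2=6$. Suppose that
\begin{enumerate}[a)]
\item the lattice $\Lambda=\Pic A/\Pic^0A$ has rank two, and $x^2\neq0$ for all
non-zero $x\in\Lambda$;
\item the number $h=|A(k)|$ is prime to $p$.
\end{enumerate}
Then $\dlog Z_1(A,T)$ is not rational modulo $\nu$.
\end{proposition}

\begin{proof}
A non-zero effective divisor $D$ on an abelian surface satisfies $D^2\geq0$ and
$D\cdot\Theta>0$, hence $D^2>0$ by a). Conversely, a line bundle $L$ with
$L^2>0$ and $L\cdot\Theta>0$ has a non-zero section by Riemann--Roch. The group
$\Pic^0A=A^\vee(k)$ has $h$ elements.

Let $g$ be the positive generator of the ideal $\Lambda\cdot\Theta\subseteq\Z$.
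It divides $6$. Choose a basis $e_1,e_2$ of $\Lambda$ with $e_1\cdot\Theta=g$
and $e_2\cdot\Theta=0$. By the Hodge index theorem, the polynomial
$(e_1+te_2)^2$ has negative leading coefficient and two real roots
$\alpha<\beta$. They are irrational by a), and $s=\alpha+\beta$ is rational.
For $d\geq1$, the number of $x\in\Lambda$ with $x^2>0$ and $x\cdot\Theta=gd$ is
$$c_d=\lfloor\beta d\rfloor-\lfloor\alpha d\rfloor.$$
Thus \eqref{modq} gives
$$Z_1(A,T)\equiv f(T^g)\pmod q,\qquad f(T)=1+h\sum_{d\geq1}c_dT^d.$$

Suppose that $\dlog Z_1(A,T)$ is rational modulo $\nu$. Then so is $g\dlog f$.
Hence there are $P=\sum P_jT^j$ and $Q=\sum Q_jT^j$ in $\Z[T]$, of degree at
most $J$ and with $Q_0=1$, such that
$$gQ\cdot Tf'\equiv Pf\pmod\nu.$$
The constant terms give $P_0\equiv0$. Comparing the coefficients of $T^d$ and
dividing by $h$, we obtain
\begin{equation}\label{rec}
\sum_{j=0}^J\bigl(gQ_j(d-j)-P_j\bigr)c_{d-j}\equiv0\pmod\nu
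\qquad\text{for } d>J.
\end{equation}

Choose a positive multiple $\mu$ of $\nu$ with $\mu s\in\nu\Z$. Put
$w_j=gQ_j(1-j)-P_j$, so that $w_0\equiv g$, and consider the step function
$$\Phi:\R/\nu\Z\to\Z/\nu,\qquad
\Phi(t)=\sum_{j=0}^Jw_j
\bigl(\lfloor t-j\beta\rfloor-\lfloor s-t-j\alpha\rfloor\bigr).$$
If $d\equiv1\pmod\mu$, then $\alpha d\equiv s-\beta d$ modulo $\nu\Z$. For such
$d>J$, the congruence \eqref{rec} says that $\Phi(\beta d)=0$. These points
$\beta d$ are dense in $\R/\nu\Z$, because $\beta$ is irrational. So both
one-sided limits of $\Phi$ at $t=0$ vanish.

On the other hand, the term with index $j$ can jump only at points of
$j\beta+\Q$. Hence only the term with $j=0$ can jump at $t=0$. Its jump is
$2w_0$ if $s\in\Z$, and $w_0$ otherwise. In both cases we conclude that $\nu$
divides $2g$, and hence $12$. This is a contradiction.
\end{proof}

\section{The examples}

For a curve $C$ we write $J_C$ for its Jacobian. Recall that $\nu=p^e$.

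\begin{lemma}\label{data}
If $q$ is a sufficiently large power of $p$, then there exist over $k$:
\begin{enumerate}[a)]
\item an \'etale $S_3$-cover $C\to B$ of smooth, projective, geometrically
connected curves, and a point $b\in B(k)$ whose Frobenius class is that of a
$3$-cycle;
\item a Galois cover $B'\to B$ with group $(\Z/p)^e$ which is totally ramified
at $b$ and \'etale elsewhere;
\item an ordinary elliptic curve $E$ whose Frobenius $\pi$ has trace
$a\equiv-1\pmod p$, such that $\Q(\pi)\neq\Q(\sqrt{-3})$ and
$\Hom(E,J_{C'})=0$, where $C'=C\times_BB'$.
\end{enumerate}
The curve $C'$ is smooth and geometrically connected.
\end{lemma}

\begin{proof}
a) We first construct $C\to B$ over $\F_p$. Let $S_3$ act on $L=\F_p(x)$
through $x\mapsto1-x$ and $x\mapsto1/x$, with fixed field $K$. Let $\Sigma$ be
the set of places of $K$ that ramify in $L$, and fix a place $w\notin\Sigma$.
By weak approximation there is a monic sextic polynomial over $K$ which is
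Eisenstein at $w$, and as close as we like to the minimal polynomial of $x$ at
each $v\in\Sigma$. Let $K'$ be the field it defines. By Krasner's lemma we can
assume that $K'\otimes K_v\cong L\otimes K_v$ for $v\in\Sigma$. Then $LK'/K'$
is unramified everywhere. The polynomial remains Eisenstein at a place of
$L\bar\F_p$ above $w$. Hence $LK'/K'$ has group $S_3$, and the constant field
of $LK'$ is $\F_p$. This extension defines $C\to B$.

We now extend scalars to $k$. For large $q$, the twist of $C$ by a $3$-cycle
$\gamma$ has a $k$-point by the Weil bound. This is a point $c\in C(\bar k)$
which the Frobenius maps to $\gamma c$, and we let $b$ be its image.

b) Fix integers $n_1<\dots<n_e$ which are prime to $p$ and larger than twice
the genus $g_B$. By Riemann--Roch there are $u_i\in k(B)$, regular outside $b$,
with a pole of order $n_i$ at $b$. Let $B'$ be the normalization of $B$ in the
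extension given by $z_i^p-z_i=u_i$ for $1\leq i\leq e$. Every non-zero
$\F_p$-linear combination of the $u_i$ has a pole of order prime to $p$ at $b$.
So the group is $(\Z/p)^e$, and every subcover of degree $p$ is ramified at
$b$. This means that $B'\to B$ is totally ramified at $b$.

The curve $C'$ is \'etale over $B'$, hence smooth. It is geometrically
connected because $C'\to C$ is totally ramified at $c$. The
conductor-discriminant formula gives
$$2g_{B'}-2\leq\nu(2g_B-2)+(\nu-1)(n_e+1).$$
Thus the genus of $C'$ is at most some number $g_0$ independent of $q$.

c) Every integer $a$ with $p\nmid a$ and $a^2<4q$ is the trace of the Frobenius
$\pi$ of an ordinary elliptic curve $E$ over $k$ \cite[Thm.~4.1]{waterhouse},
and $\End(E_{\bar k})_\Q=\Q(\pi)$. In this imaginary quadratic field, $\pi$
generates the ideal of norm $q$ supported at one of the two primes above $p$.
Hence a given field arises from at most six values of $a$. We have to avoid
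$\Q(\sqrt{-3})$ and the at most $g_0$ fields belonging to ordinary elliptic
isogeny factors of $J_{C'}$ over $\bar k$. This excludes at most $6(g_0+1)$
values of $a$, whereas the number of $a\equiv-1\pmod p$ with $a^2<4q$ tends to
infinity with $q$.
\end{proof}

From now on we fix such data, and assume that $\nu$ divides $q$. Let
$$A_0=\{(x_1,x_2,x_3)\in E^3: x_1+x_2+x_3=0\}\cong E\times E,$$
with $S_3$ permuting the coordinates. The three elliptic curves $x_i=0$ have
pairwise intersection number $1$. Their sum $\Theta_0$ is an invariant ample
divisor with $\Theta_0^2=6$. The diagonal actions of $S_3$ on $A_0\times C$ and
$A_0\times C'$ are free, so
$$Y=(A_0\times C)/S_3,\qquad X=(A_0\times C')/S_3=Y\times_BB'$$
are varieties of dimension three. They are abelian schemes over $B$ and $B'$,
respectively.

The divisor $\Theta_0\times C$ descends to a divisor $\Theta$ on $Y$. Let $Y_b$
be the fiber over $b$. Then $\Theta+Y_b$ is ample, since it becomes ample on
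$A_0\times C$. We measure degrees on $X$ by its pull-back $H$ under the finite
morphism $\psi:X\to Y$.

\subsection{The case $r=1$}

\begin{proposition}\label{curves}
The series $Z_1(X,T)$ is not rational modulo $\nu$.
\end{proposition}

\begin{proof}
The morphism $\psi$ is a $(\Z/p)^e$-torsor over $Y-Y_b$. There is a unique
point $b'\in B'$ above $b$, and it is $k$-rational. So the reduced preimage $A$
of $Y_b$ is the fiber $X_{b'}$, which is isomorphic to $Y_b$. The class $H$
restricts to $\Theta|_A$, of self-intersection $6$. By Lemma \ref{cover},
$$\dlog Z_1(X,T)\equiv\dlog Z_1(A,T)\pmod\nu,$$
and it suffices to check the hypotheses of Proposition \ref{abelian} for $A$.

The point $c$ from the proof of Lemma \ref{data} identifies $A_{\bar k}$ with
$A_{0,\bar k}$. Under this identification, the Frobenius $\pi_A$ of $A$ becomes
$\gamma^{-1}\pi$. Its eigenvalues are therefore
$$\pi\zeta,\quad\pi\bar\zeta,\quad\bar\pi\zeta,\quad\bar\pi\bar\zeta,$$
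where $\zeta$ is a primitive third root of unity. It follows that
$$|A(k)|=(1-a\zeta+q\zeta^2)(1-a\bar\zeta+q\bar\zeta^2)
\equiv1+a+a^2\equiv1\pmod p,$$
which is hypothesis b).

The four eigenvalues are distinct, because $\pi/\bar\pi$ is not a root of
unity. They are conjugate over $\Q$, because $\Q(\pi)\neq\Q(\zeta)$. Thus
$\Q(\pi_A)$ is a quartic CM field. It is all of $\End(A)_\Q$, since every
endomorphism over $k$ commutes with $\pi_A$. The Rosati involution sends
$\pi_A$ to $q/\pi_A$, so it is complex conjugation. The map
$L\mapsto\phi_\Theta^{-1}\phi_L$ identifies $(\Pic A/\Pic^0A)_\Q$ with the
fixed space of this involution \cite[\S\S 20, 21]{mumford}, which has dimension
two. Finally, if $\phi_L\neq0$, then $\phi_L$ is an isogeny, and
$(L^2/2)^2=\deg\phi_L\neq0$ by \cite[\S 16]{mumford}. This is hypothesis a).
\end{proof}

\subsection{Chow groups}

\begin{lemma}\label{rank}
The groups $CH_j(X)$ have rank $1,2,2,1$ for $j=0,1,2,3$.
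\end{lemma}

\begin{proof}
We follow Soul\'e \cite{soule}, and use covariant Chow motives with rational
coefficients. The motive of a curve $D$ is
$\mathbf 1\oplus M_1(D)\oplus\mathbb L$, and we have
$$\End M_1(D)=\End(J_D)_\Q,\qquad
CH_1\bigl(M_1(D)\otimes M_1(D')\bigr)\cong\Hom(J_D,J_{D'})_\Q;$$
see \cite[\S 3]{scholl}. The motive of $A_0\times C'\cong E\times E\times C'$
is thus a sum of terms
$$M=M_1(D_1)\otimes\dots\otimes M_1(D_i)\otimes\mathbb L^{\otimes l}.$$
The Frobenius of such a term is annihilated by a polynomial whose roots have
absolute value $q^{i/2+l}$. On the other hand, the Frobenius acts on $j$-cycles
as multiplication by $q^j$ \cite[Prop.~2]{soule}. Hence $CH_j(M)=0$ unless
$j=i/2+l$.

If $M_1(C')$ is one of the factors, this leaves only
$M=M_1(E)\otimes M_1(C')\otimes\mathbb L^{\otimes(j-1)}$. In this case
$CH_j(M)=\Hom(E,J_{C'})_\Q=0$. It follows that the exterior product
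$$CH_*(A_0)_\Q\otimes CH_*(C')_\Q\to CH_*(A_0\times C')_\Q$$
is an isomorphism. The spaces $CH_0(C')_\Q$, $CH_1(C')_\Q$, $CH_0(A_0)_\Q$ and
$CH_2(A_0)_\Q$ have dimension one, and $S_3$ acts trivially on them.

Since $CH_*(X)_\Q=CH_*(A_0\times C')_\Q^{S_3}$, it remains to show that
$\Pic(A_0)_\Q^{S_3}$ is spanned by $\Theta_0$. The group $\Pic^0A_0$ is finite,
so $L\mapsto\phi_{\Theta_0}^{-1}\phi_L$ embeds $\Pic(A_0)_\Q$ into the algebra
$\End(A_0)_\Q$ of $2\times2$ matrices over $\Q(\pi)$. The image of an invariant
class commutes with $S_3$. It lies in $\Q(\pi)$, because the standard
representation of $S_3$ is absolutely irreducible. It is also fixed by the
Rosati involution, and so lies in $\Q$.
\end{proof}

\begin{proposition}\label{fg}
The monoid $CH_r^+(X\times\PP^m)$ is finitely generated for all $r$ and $m$.
\end{proposition}

\begin{proof}
The torsion subgroup of $CH_j(X)$ is finite for all $j$. This is clear for
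$j=3$ and $j=2$. For a smooth projective variety over a finite field, the
torsion subgroup of $CH^2$ is finite by Colliot-Th\'el\`ene--Sansuc--Soul\'e
\cite{ctss}, and the degree zero part of $CH_0$ is finite by Kato--Saito
\cite{katosaito}. This covers $j=1$ and $j=0$. By Lemma \ref{rank}, the group
$$CH_r(X\times\PP^m)=\bigoplus_{l=0}^mCH_{r-l}(X)$$
therefore has finite torsion subgroup and rank $|I|$, where $I$ is the set of
triples $(i,j,l)$ of non-negative integers with $i\leq2$, $j\leq1$, $l\leq m$
and $i+j+l=r$.

Let $\theta$, $\eta$ and $\xi$ be the pull-backs to $X\times\PP^m$ of $\Theta$,
of the point $b'\in B'$, and of a hyperplane. On the finite cover
$A_0\times C'\times\PP^m$ they are pulled back from ample classes on the three
factors, so they are nef. Hence the homomorphism
$$\iota:CH_r(X\times\PP^m)\to\Z^I,\qquad
z\mapsto(\theta^i\eta^j\xi^l\cdot z)_{(i,j,l)\in I},$$
maps effective classes to $\N^I$.

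Put $W_0=\{0\}$, $W_1=\Theta_0$ and $W_2=A_0$. Let $W_0'$ be a closed point of
$C'$, and $W_1'=C'$. For $(i,j,l)\in I$, let $z_{ijl}$ be the push-forward of
$W_i\times W_j'\times\PP^l$ to $X\times\PP^m$. This cycle is effective. By the
projection formula, $\iota(z_{ijl})$ is a positive multiple of the basis vector
indexed by $(i,j,l)$. Comparing ranks, we see that the kernel of $\iota$ is the
torsion subgroup, which is finite.

Let $M_0$ be the monoid generated by the $z_{ijl}$. Bounded subsets of $\Z^I$
have finite preimage under $\iota$, so $\iota^{-1}(\N^I)$ is a finite union of
translates of $M_0$. Thus $\Z[\iota^{-1}(\N^I)]$ is a finite module over the
noetherian ring $\Z[M_0]$. Its submodule $\Z[CH_r^+(X\times\PP^m)]$ is then
generated by finitely many effective classes. Together with the $z_{ijl}$,
these generate the monoid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
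We take the variety $X\times\PP^{n-3}$, embedded by a very ample multiple of
$H+\xi$. Part a) is Proposition \ref{fg}.

For b), we can measure degrees by $H+\xi$ itself. Let $0<r<n-1$. As $\nu$
divides $q$, the congruence of Lemma \ref{product} holds modulo $\nu$. Since
$0\leq r-1\leq n-3$, its right hand side contains the factor $Z_1(X,T^r)$
exactly once. Every other factor is obtained from $Z_0(X,T)$, $Z_2(X,T)$ or
$Z_3(X,T)$ by substituting a power of $T$. These three series have constant
term $1$ and are rational modulo $\nu$; for $Z_2(X,T)$ this follows from
Propositions \ref{divisors} and \ref{fg}. If $Z_r(X\times\PP^{n-3},T)$ were
rational modulo $\nu$, then $Z_1(X,T)$ would be as well, contrary to
Proposition \ref{curves}.

Part c) follows from b) and Proposition \ref{periodic}. The corollary follows
from a), c) and Proposition \ref{divisors}.
\end{proof}

\rem The size of $q$ is used in Lemma \ref{data} and to ensure that $\nu$
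divides $q$. We have not constructed examples over small fields.

\rem The theorem does not decide the conjecture for projective space. Lemma
\ref{product}, applied to a point, recovers the congruence
$Z_r(\PP^m,T)\equiv(1-T)^{-1}\pmod q$ for $0\leq r\leq m$, so there is no
obstruction modulo $q$. We do not know whether the number of effective
one-cycles of degree $d$ on $\PP^3$ converges $p$-adically as $d$ tends to
infinity.

\end{document}
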